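# Which surgeries on an Anosov flow are ℝ-covered?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Iakovoglou proved that, for an Anosov flow obtained by surgery from a suspension, every nontrivial surgery on a sufficiently dense periodic orbit is ℝ-covered. They asked whether this holds for all transitive Anosov flows on oriented 3-manifolds. We prove that it does. We then replace density by a necessary and sufficient condition: for any transitive Anosov flow, any finite set of periodic orbits and any choice of signs, we determine the type of all sufficiently large surgeries. For surgery on one orbit of a skew flow with orientable foliations, the threshold is independent of the orbit.

## 1. Introduction

Throughout, $\phi$ is a smooth transitive Anosov flow on a closed oriented 3-manifold $M$. Its foliations are not assumed orientable unless we say so.

The orbit space $P$ of the lifted flow on $\widetilde M$ is a plane with two transverse foliations $F^s,F^u$. We draw $F^s$ horizontally and $F^u$ vertically, with (right, up, flow) a positive frame. By Barbot and Fenley [Ba, Fe1], $\phi$ has one of four **types**:

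- a *suspension*, when $P$ is the product plane;
- *positively skew*, when $P$ is the strip $|x-y|<1$;
- *negatively skew*, when $P$ is the strip $|x+y|<1$;
- *non-ℝ-covered*.

A **link** $\Lambda$ is a finite union of periodic orbits. We write $\phi_{\Lambda,n}$ for the result of Goodman–Fried surgery with coefficients $n=(n_\gamma)_{\gamma\subset\Lambda}$, with the signs of [BI].

### Previous results

Fenley [Fe1] showed that positive surgeries on a suspension, or on a positively skew flow, are positively skew.

Bonatti and Iakovoglou [BI, Theorems 4–7] proved Theorem A below for flows obtained by surgery from a suspension. Their Question 1.2, recorded as a conjecture in [As], asks whether the statement about dense orbits holds for every transitive flow. For orientable foliations this would follow from the Christy–Fried–Ghys conjecture that every such flow comes from a suspension by surgery. That conjecture is known on graph manifolds [Ts] and in some other cases. In general it is known only after allowing a further kind of surgery; see [BST], which also surveys the known cases.

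For arbitrary transitive flows, the best result I know is due to Asaoka, Bonatti and Marty [ABM]. A flow is positively skew exactly when it has a positive Birkhoff section. Hence suitable surgeries on the boundary of a Birkhoff section are skew.

Problem 1 of [BI] asks for the type of a surgery with mixed signs on a suspension, and [BI, Theorems 8–9] give sufficient conditions for some types. For geodesic flows, surgery on a simple geodesic preserves the type [BI, Theorem 1]. Marty showed that large surgeries of the non-contact sign on a non-simple geodesic change it (see [Sa]).

### New results

**Theorem A.** *Let $E$ be a link of $\phi$, possibly empty.*

1. *There is $\varepsilon>0$ with the following property. Let $\Gamma$ be an $\varepsilon$-dense link. Every surgery with positive (resp. negative) coefficients on $\Gamma$ and arbitrary coefficients on $E\setminus\Gamma$ is positively (resp. negatively) skew.*
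2. *There are periodic orbits $\gamma_1,\gamma_2$ outside $E$ such that every surgery on $E\cup\gamma_1\cup\gamma_2$ with $n_{\gamma_1}n_{\gamma_2}<0$ is non-ℝ-covered.*

Taking $E=\emptyset$ and $\Gamma$ a single orbit answers [BI, Question 1.2].

The sharp criterion needs some terminology. A **lozenge** with corners $x,x^*$ is the intersection of a quadrant at $x$ and the oppositely directed quadrant at $x^*$, when their two stable bounding half-leaves meet the same unstable leaves and their two unstable bounding half-leaves meet the same stable leaves. It is **positive** if its corners are at the lower left and upper right, and **negative** otherwise. It is **periodic** if its corners are periodic.

Given a link $\Lambda$, call the points of $P$ lying over $\Lambda$ **marked**. A region is **free** if its interior contains no marked point; otherwise $\Lambda$ **crosses** it. An **increasing string** is a bi-infinite sequence of marked points in which $y_i,y_{i+1}$ are the lower-left and upper-right corners of a free rectangle. A **decreasing string** is defined using upper-left and lower-right corners.

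**Theorem B.** *Let $\Lambda=\Lambda_+\sqcup\Lambda_-$ be a nonempty link. Consider two conditions on $\phi$:*

- $(+)$ *there is a free positive periodic lozenge, or a decreasing string over $\Lambda_+$;*
- $(-)$ *there is a free negative periodic lozenge, or an increasing string over $\Lambda_-$.*

*At least one holds. There is $N$ such that, whenever $n_\gamma\ge N$ on $\Lambda_+$ and $n_\gamma\le -N$ on $\Lambda_-$, the flow $\phi_{\Lambda,n}$ is*

- *positively skew if only $(+)$ holds;*
- *negatively skew if only $(-)$ holds;*
- *non-ℝ-covered if both hold.*

This solves [BI, Problem 1] for large coefficients, starting from any transitive flow.

**Corollary 1.** *For a nonempty link $\Lambda$, the following are equivalent:*

1. *some surgery on $\Lambda$ is positively skew;*
2. *all surgeries on $\Lambda$ with sufficiently large positive coefficients are positively skew;*
3. *$\Lambda$ crosses every negative periodic lozenge.*

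**Corollary 2.** *For each link $\Lambda$ there is $N$ such that the type of $\phi_{\Lambda,n}$ is unchanged when every coefficient is replaced by the nearest point of $[-N,N]$. Only finitely many $n$ give a suspension.*

For a single orbit we also control the threshold. Call a periodic orbit of a skew flow **simple** if it crosses no lozenge having one of its lifts as a corner.

**Theorem C.**

1. *Let $\phi$ be negatively skew with orientable foliations. There is $N$, depending only on $\phi$, such that for **every** periodic orbit $\gamma$ and every $n\ge N$, the flow $\phi_{\gamma,n}$ is*
   - *negatively skew if $\gamma$ is simple;*
   - *positively skew if $\gamma$ crosses every periodic lozenge;*
   - *non-ℝ-covered otherwise.*
2. *Let $\phi$ be non-ℝ-covered. There is an open dense set $O\subset M$ such that, for each compact $K\subset O$, all but finitely many periodic orbits $\gamma$ meeting $K$ satisfy the following. For every $n\ge3$, the flow $\phi_{\gamma,n}$ is positively skew if $\gamma$ crosses every negative periodic lozenge, and non-ℝ-covered otherwise.*

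The constant in (1) must depend on $\phi$. Indeed, if $\phi$ comes from a suspension by surgery with coefficient $-m<0$ on $\gamma$, then $\phi_{\gamma,m}$ is a suspension.

For a geodesic flow, a lozenge consists of the geodesics crossing a given geodesic in a given direction [BI, Lemma 4.1]. Thus (1) gives the following.

**Corollary 3.** *Let $S$ be a closed oriented hyperbolic surface, and orient $T^1S$ so that the geodesic flow is negatively skew. There is $N$ such that, for every primitive oriented closed geodesic $c$ and every $n\ge N$, surgery on $c$ with coefficient $n$ is:*

- *negatively skew if $c$ is simple;*
- *positively skew if $c$ crosses every closed geodesic in both directions;*
- *non-ℝ-covered otherwise.*

I do not determine the type for all small coefficients. Nor do I prove a threshold valid for all orbits of a non-ℝ-covered flow.

The comparison of orbit spaces in §3.1 and the idea of strings come from [BI]. The main new tools are a notion of size that replaces the affine structure of a suspension, a descent lemma (Lemma 4), and a four-quadrant identity (Lemma 5).

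## 2. Hooks and lozenges

We use the following known facts.

**(F1)** [Ba, Fe1] A stable and an unstable leaf of $P$ meet at most once. A leaf contains at most one periodic point, and it contains one if it is fixed by a nontrivial deck transformation. Stabilizers of periodic points are cyclic. The lifts of a link form a closed discrete set.

**(F2)** [Fe2, Corollary 4.4; see also ABM, §1] A non-ℝ-covered flow has periodic lozenges of both signs.

**(F3)** [Fe2, §4] Two or more leaves that are mutually non-separated on the same side are all fixed by a common nontrivial deck transformation.

**(F4)** [Fe2, Theorem 5.1] Suppose the stable half-leaves issuing on one side of a nondegenerate unstable segment all meet the same unstable leaves. Then the flow is a suspension.

A **hook** $h=(x;a,b)$ consists of a stable segment $[x,a]$ and an unstable segment $[x,b]$, both nondegenerate. Its vertex is $x$. It is **positive** if it points right and up, or left and down, and **negative** otherwise. Quadrants have signs in the same way. One hook **contains** another if they have the same vertex and its sides contain those of the other.

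The hook **closes** if $F^u(a)$ meets $F^s(b)$, say at $v$. It then spans a product rectangle $R(x,v)$. Closing is an open condition and passes to contained hooks. In all cases put
$$\Delta(h)=\bigcup_{a'\in(x,a),\ b'\in(x,b)}F^u(a')\cap F^s(b').$$
If $h$ closes, this is the interior of its rectangle.

In a suspension or a positively skew flow, all positive hooks close. In a negatively skew flow, every point is a corner of two negative lozenges. At an interior point of a negative lozenge, consider the four hooks reaching its sides: the two negative hooks close and the two positive hooks do not. With (F2), this gives:

**(F5)** A flow has a negative periodic lozenge if and only if some positive hook fails to close, if and only if it is negatively skew or non-ℝ-covered. The same holds with signs exchanged.

### Size

Use an adapted metric, so that strong stable lengths strictly decrease and strong unstable lengths strictly increase, at uniformly bounded exponential rates. Fix a small local product scale $\delta>0$. We require that nontrivial deck transformations move every point of $\widetilde M$ by more than $12\delta$.

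Let $h=(x;a,b)$, and choose $p\in\widetilde M$ on the orbit $x$. Define:

- $s(a)$, the time $t$ at which the strong stable segment from $\phi^tp$ to the orbit $a$ has length $\delta$;
- $u(b)$, the time $t$ at which the strong unstable segment from $\phi^{-t}p$ to the orbit $b$ has length $\delta$.

Each function increases from $-\infty$ to $+\infty$ along each half-leaf. The **size**
$$\sigma(h)=s(a)+u(b)$$
is independent of $p$ and invariant under deck transformations. If $h$ spans $R(x,v)$, we also write $\sigma(x,v)$.

If $\sigma(h)\le0$, both sides have length at most $\delta$ at some point of the orbit $x$, so $h$ closes. If the vertex is marked and the size is sufficiently negative, the rectangle is free.

For a periodic point $y$ over $\gamma$, let $T_y=T_\gamma$ be the period, doubled if the leaves of $\gamma$ are nonorientable. Let $g_y$ be the deck transformation translating the orbit $y$ forward by $T_y$. It preserves each half-leaf at $y$, and
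$$s(g_ya)=s(a)+T_y,\qquad u(g_yb)=u(b)-T_y. \tag{1}$$
In particular:

**(S)** If $h$ has periodic vertex $y$, every hook in the same quadrant of size at least $\sigma(h)+T_y$ contains some $g_y^jh$.

**Lemma 1.** *Suppose $\phi$ is not a suspension, and every hook in some quadrant at a periodic point $y$ closes. Then $y$ is the corner of a periodic lozenge in that quadrant.*

*Proof.* We may take the lower-right quadrant. Put $g=g_y$, and let $a$ and $b$ range over its stable and unstable bounding half-leaves.

By (F4), for some $b$ the points $F^u(a)\cap F^s(b)$ converge as $a\to\infty$. Let $r$ be the unstable leaf through the limit. The leaves $F^u(a)$ fill a one-sided neighbourhood of $r$ in the leaf space. They therefore converge to every $r_j=g^jr$.

Suppose the $r_j$ are distinct. By (F3), some $k\ne1$ fixes them all; after squaring, $k$ preserves leaf orientations. The leaf $c_j=g^jF^s(b)$ meets $r_j$ and no other $r_i$, since a stable leaf cannot meet two non-separated leaves. As $kc_j$ also meets $r_j$, it lies between $c_{j-1}$ and $c_{j+1}$.

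For large $a$ we have $kF^u(a)=F^u(a')$, with $a'$ on the same half-leaf. As $j\to+\infty$,
$$c_j\cap F^u(a)\to a,\qquad kc_j\cap F^u(a')\to a'.$$
Thus $ka=a'$, so $k$ fixes $F^s(y)$ and hence $y$. By (F1), a nontrivial power of $g$ then fixes $r$, a contradiction.

So $g^mr=r$ for some $m>0$. Let $y^*$ be the periodic point of $r$. The set of $b$ for which $F^s(b)$ meets $r$ is a nonempty $g^m$-invariant interval, so it is the whole half-leaf. Likewise $F^u(a)$ meets $F^s(y^*)$ for large $a$, and hence for every $a$.

These intersections form invariant open intervals without fixed points, which are therefore half-leaves at $y^*$. The stable one points left. The unstable one points up, since otherwise $F^s(y^*)$ would meet $F^u(a)$ at $a$ and would contain a second periodic point $y$. Thus $y,y^*$ are corners of a lozenge. ∎

## 3. Comparing the two orbit spaces

### 3.1. Transfer

Blow up $M$ along a nonempty link $\Lambda$. On the boundary torus over $\gamma$, let $\mu$ be the counterclockwise meridian and $\lambda$ the class of a closed flow line. Surgery collapses circles in the class $\mu+n_\gamma\lambda$ [Fr]. This class must be primitive, so $n_\gamma$ is tacitly even when $\gamma$ has nonorientable leaves.

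The resulting flow $\psi=\phi_{\Lambda,n}$ is orbit equivalent to a smooth transitive Anosov flow [Sh]. Denote its orbit space by $P'$. We recover $\phi$ from $\psi$ using the coefficients $-n$. Reversing the orientation of $M$ reverses the signs of coefficients, hooks and lozenges, so each statement below has a **mirror** version.

We recall the common cover of [BI, §3]. Take the orbit space of the universal cover of the blown-up manifold, and collapse each boundary plane to a point, called a *cusp*. The resulting space $\bar P$ has foliation-preserving maps
$$\Pi:\bar P\to P,\qquad \Pi':\bar P\to P'.$$
They send cusps to marked points and are universal coverings over the complements of the marked points. We orient the leaves in the three spaces compatibly.

At a cusp over $y$, number the half-leaves counterclockwise as $\ell_i$, $i\in\mathbb Z$, with $\ell_0$ pointing right. Then:

- $\lambda$ preserves each $\ell_i$ and covers $g_y$;
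- $\mu$ sends $\ell_i$ to $\ell_{i+4}$ and covers the identity of $P$;
- $\mu\lambda^{n_y}$ covers the identity of $P'$, where $n_y$ is the coefficient at $y$.

Consequently,
$$z\in\ell_0,\quad w\in\ell_4,\quad \Pi'z=\Pi'w
\quad\Longrightarrow\quad \Pi w=g_y^{n_y}\Pi z. \tag{2}$$

A free rectangle in either plane lifts to $\bar P$ and projects to a free rectangle in the other. Indeed, its interior is simply connected, and at a marked boundary point it occupies only one or two quadrants. The resulting map of the rectangle is locally injective and preserves the foliations, so it is injective by (F1). We call this operation **transfer**. Strings transfer one rectangle at a time.

The half-leaves at a periodic point contain no other marked point. Hence hooks with periodic vertex also transfer: we lift the two sides so that they bound a single quadrant. The result is well defined up to deck transformations. A hook in $P$ **closes in $\psi$** if its transfer closes.

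**Lemma 2.** *The flow $\phi$ has a free periodic lozenge of a given sign if and only if $\psi$ does.*

*Proof.* A quadrant at a periodic point carries a free lozenge exactly when all its hooks span free rectangles. One direction is clear. The other follows from Lemma 1, since in a suspension every quadrant contains marked points. This condition on hooks is preserved by transfer. ∎

**Lemma 3.** *Suppose a negative periodic lozenge of $\psi$ is not free, and all its interior marked points lie over $\Lambda_0\subset\Lambda$. Then $P$ contains an increasing string over $\Lambda_0$.*

*Proof.* Let $x$ be its upper-left corner and $z$ an interior marked point. Then $g_xz$ lies above and to the right of $z$ in the lozenge. If $R(z,g_xz)$ has an interior marked point $w$, replace it by $R(z,w)$ and $R(w,g_xz)$, and repeat. This terminates by discreteness. The $g_x$-translates of the resulting chain form an increasing string, which transfers to $P$. ∎

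### 3.2. Descent

Suppose $h$ spans $R(x,v)$ and $y$ is an interior point. The **residual hook** $(y;a_y,b_y)$ is the hook spanning $R(y,v)$. If $y$ is marked, define the **stretched hook**
$$h_y=(y;\,g_y^{|n_y|}a_y,\,b_y).$$
By (1),
$$\sigma(h_y)=\sigma(y,v)+|n_y|T_y. \tag{3}$$

**Lemma 4 (descent).** *Let $\mathcal H$ be a family of negative hooks in $P$ with periodic vertices. Suppose that for each $h\in\mathcal H$:*

1. *every marked point in $\Delta(h)$ has nonnegative coefficient;*
2. *if $h$ closes in $\phi$, there is a marked $y\in\Delta(h)$ such that $h_y$ contains a member of $\mathcal H$.*

*Then no member of $\mathcal H$ closes in $\psi$.*

*Proof.* Suppose $h_0=(x;a,b)\in\mathcal H$ closes in $\psi$, spanning $R'\subset P'$. Reversing both leaf orientations if needed, assume it points right and down.

Let $y'_1,\dots,y'_k$ be the interior marked points of $R'$, from top to bottom. Their stable leaves are distinct and cut $R'$ into free rectangles. Transfer these along the left side of $R'$. We obtain free rectangles $S_0,\dots,S_k\subset P$ whose left sides subdivide $[x,b]$. The top side of $S_0$ is $[x,a]$. Put $y_0=x$.

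For $i\ge1$, the bottom of $S_{i-1}$ and the top of $S_i$ start at the same point and pass through a marked point $y_i$ corresponding to $y'_i$. Their lifts reach the cusp along $\ell_2$ and leave along $\ell_0$ and $\ell_4$ respectively. By (2), their right endpoints are
$$z_i\quad\text{and}\quad g_{y_i}^{n_{y_i}}z_i, \tag{4}$$
for some $z_i$ to the right of $y_i$.

Call a hook $(y_j;\alpha,\beta)$ pointing right and down **inscribed** if:

- $\alpha$ lies on the top side of $S_j$;
- $F^s(\beta)$ meets $[x,b]$;
- every $y_i$ lying to the left of $F^u(y_j)$, and strictly between $F^s(y_j)$ and $F^s(\beta)$, has nonnegative coefficient.

The hook $h_0$ is inscribed. Choose an inscribed $h=(y_j;\alpha,\beta)\in\mathcal H$ with $j$ maximal. Let $y_{j+1},\dots,y_m$ be those $y_i$ strictly between $F^s(y_j)$ and $F^s(\beta)$, with $m=j$ if there are none.

We show inductively that $F^u(\alpha)$ runs from the top to the bottom of each of $S_j,\dots,S_m$. This holds for $S_j$. Suppose it holds through $S_{i-1}$, where $i\le m$.

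- If $y_i$ is on or to the right of $F^u(\alpha)$, the top of $S_i$ meets that leaf because it extends past $y_i$.
- If $y_i$ is to the left of $F^u(\alpha)$, it lies either in $\Delta(h)$ or to the left of $F^u(y_j)$. In both cases its coefficient is nonnegative. By (4), the top of $S_i$ contains the bottom of $S_{i-1}$, so it meets $F^u(\alpha)$.

This completes the induction. It also shows that every $y_i$ with $j<i\le m$ to the left of $F^u(\alpha)$ has nonnegative coefficient.

Thus $h$ closes in $\phi$, and its rectangle lies in $S_j\cup\dots\cup S_m$. Take $y$ from hypothesis 2. Since the $S_i$ are free, $y=y_i$ for some $j<i\le m$. The point $a_y$ lies in $(y_i,z_i]$, so by (4) the stretched stable side lies in the top of $S_i$. The other two conditions for being inscribed follow from the preceding paragraph and $b_y\in F^s(\beta)$.

Hence $h_y$ and every hook it contains are inscribed. One of them belongs to $\mathcal H$, contradicting the maximality of $j$. ∎

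Taking $\mathcal H$ to be a single hook gives a monotonicity statement:

**(M)** Suppose all coefficients are nonnegative, and consider hooks with periodic vertex. A negative hook that fails to close in $\phi$ fails to close in $\psi$. A positive hook that closes in $\phi$ closes in $\psi$.

The second assertion is the mirror of the first, applied to the inverse surgery.

### 3.3. The four-quadrant identity

**Lemma 5.** *Let $\gamma\subset\Lambda$. Suppose that, among hooks with vertex over $\gamma$,*

- *no negative hook of size at least $B$ closes in $\psi$;*
- *every positive hook of size at most $-B'$ closes in $\psi$.*

*If $n_\gamma T_\gamma\ge2B+2B'$, then $\gamma$ crosses no negative lozenge of $\psi$.*

*Proof.* Suppose $y'\in P'$ lies over $\gamma$ and inside a negative lozenge. Consider the four hooks at $y'$ reaching its sides. Lift them to the four consecutive quadrants between $\ell_0$ and $\ell_4$. By (2), their transfers have the form
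$$h_1=(y;a,b),\quad h_2=(y;c,b),\quad h_3=(y;c,d),\quad h_4=(y;g_y^{n_\gamma}a,d).$$
Therefore (1) gives
$$\sigma(h_2)+\sigma(h_4)-\sigma(h_1)-\sigma(h_3)=n_\gamma T_\gamma.$$
The negative hooks $h_2,h_4$ close in $\psi$, so their sizes are less than $B$. The positive hooks $h_1,h_3$ do not, so their sizes exceed $-B'$. Thus $n_\gamma T_\gamma<2B+2B'$, a contradiction. ∎

## 4. Proof of Theorem A

For $0<\rho\le\delta$, a **$\rho$-hook based at $p\in\widetilde M$** is a hook whose strong stable and strong unstable sides at $p$ both have length $\rho$. There are four at each point. We call their rectangles $\rho$-squares. For small $\delta$, every orbit in such a square passes within $3\rho$ of $p$.

**Proposition 6.** *Let $F\subset M$ be invariant, let $Z\subset M$ be compact, and let $U\subset Z$ be open in $M$. Let $D$ be an invariant set of nonperiodic points whose forward orbits visit $U$ at arbitrarily large times. Suppose the interior of every $\rho$-square based over $Z$ contains an orbit over $D$ and no orbit over $F$.*

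*Then there are a finite set $D_0\subset D$ and $\varepsilon>0$ with the following property. Let $\Gamma$ be a link passing within $\varepsilon$ of every point of $D_0$. Let $\psi$ be obtained by positive surgeries on $\Gamma$ and arbitrary surgeries on finitely many other orbits in $F$. Then no negative $\rho$-hook based at a periodic point over $Z$ closes in $\psi$. The mirror statement holds with the same $D_0$ and $\varepsilon$.*

*Proof.* Fix a $\rho$-hook $h$ based over $Z$. Choose $q\in\widetilde M$ over $D$ whose orbit lies in $\Delta(h)$. Choose $t$ so large that

- $\phi^tq$ lies over $U$, and
- the unstable side of the residual hook has length greater than $\rho$ at $\phi^tq$.

Then choose $T_0>0$ so large that

- its stable side has length greater than $\rho$ at $\phi^{t-T_0}q$.

These conditions, and membership in the interior of the square, persist for $(\tilde h,\tilde q)$ in a neighbourhood $A\times V$ of $(h,q)$. There are finitely many orbits of period at most $T_0$, and $q$ is nonperiodic. Shrink $V$ to miss their lifts.

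Suppose $\tilde h\in A$, and $\tilde q\in V$ lies on a marked orbit $y$ with $n_y\ne0$. The stable side of $\tilde h_y$, measured at $\phi^t\tilde q$, has the length of the residual stable side at $\phi^{t-|n_y|T_y}\tilde q$. This exceeds $\rho$ because $|n_y|T_y>T_0$. Hence $\tilde h_y$ contains a $\rho$-hook based at $\phi^t\tilde q$, a periodic point over $Z$.

The $\rho$-hooks based over $Z$ form a compact set modulo deck transformations. Cover it by finitely many of the sets $A$. Let $D_0$ consist of the projections of the corresponding points $q$. Choose $\varepsilon$ so that a link passing within $\varepsilon$ of all of them has a lift meeting each corresponding $V$.

The family of negative $\rho$-hooks based at periodic points over $Z$ now satisfies hypothesis 2 of Lemma 4. It satisfies hypothesis 1 because the interiors of its squares miss $F$. The mirror argument is identical. ∎

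*Proof of Theorem A(1).* Choose an open neighbourhood $W$ of $E$ that contains no other periodic orbit and satisfies $\overline W\ne M$. Set
$$F=E,\qquad Z=(M\setminus W)\cup E,\qquad U=M\setminus\overline W.$$
Let $D$ be the dense set of points with dense forward orbit. For small $\rho$, the interiors of the $\rho$-squares based over $Z$ miss the lifts of $E$. Proposition 6 therefore gives $\varepsilon>0$.

Let $\Gamma$ be $\varepsilon$-dense, with positive coefficients. Every periodic orbit meets $Z$. So every negative quadrant at a periodic point of $P'$ contains a hook that fails to close. Hence $\psi$ has no negative periodic lozenge and is not a suspension. By (F5), it is positively skew. The negative case is the mirror statement. ∎

*Proof of Theorem A(2).* We use two disjoint horseshoes, as in [BI, §7]. Take distinct periodic orbits $\alpha_1,\alpha_2$ outside $E$. Weak leaves are dense, so each half-leaf of $\alpha_i$ contains a homoclinic orbit; choose one in each. By the Birkhoff–Smale theorem, $\alpha_i$ and these homoclinic orbits lie in a transitive hyperbolic set $K_i$ with local product structure, contained in an arbitrarily small neighbourhood of their union. We may thus take $K_1,K_2,E$ pairwise disjoint.

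Let $D_i\subset K_i$ consist of the points with forward orbit dense in $K_i$. Put $F_i=E\cup K_{3-i}$. Choose $p_i\in\alpha_i$ and $\rho\le\delta$ with $3\rho<d(p_i,F_i)$.

The set $K_i$ accumulates at $p_i$ along all four strong half-leaves. By local product structure it meets the interior of each $\rho$-square at $p_i$, and therefore so does $D_i$. This persists for base points in a small closed ball $Z_i$ around $p_i$, whose squares still miss $F_i$.

Apply Proposition 6 with $U_i=\operatorname{int}Z_i$. By the closing lemma, choose a periodic orbit $\gamma_i\subset K_i$ sufficiently dense in $K_i$. If $n_{\gamma_1}n_{\gamma_2}<0$, then $\psi$ has nonclosing hooks of both signs, whatever the coefficients on $E$. By (F5), it is non-ℝ-covered. ∎

## 5. Proof of Theorem B

The marked points form finitely many orbits under the subgroup of $\pi_1M$ preserving leaf orientations. So any sufficiently long finite string contains two points in one such orbit. Translating the portion between them gives a bi-infinite string with finitely many rectangles up to deck transformations.

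We prove that, for all sufficiently large coefficients of the prescribed signs,
$$\psi\text{ has a negative periodic lozenge}\iff(-)\text{ holds}. \tag{5}$$

**Suppose $(-)$ holds.** If there is a free negative periodic lozenge, use Lemma 2.

Otherwise take an increasing string $(y_i)$ over $\Lambda_-$ with finitely many rectangles up to deck transformations. The only marked points in the closed rectangle $R(y_i,y_{i+1})$ are $y_i$ and $y_{i+1}$. Enlarge its hook at $y_i$ slightly. This gives a closing positive hook $h_i$ whose only interior marked point is $y_{i+1}$. Make finitely many such choices up to deck transformations, and let $\mathcal H$ consist of all their translates.

By (3) and (S), for large coefficients the stretched hook at $y_{i+1}$ contains a translate of $h_{i+1}$. The mirror of Lemma 4 shows that $h_i$ does not close in $\psi$. By (F5), $\psi$ has a negative periodic lozenge.

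**Suppose $(-)$ fails.** We first prove a claim about $\phi$.

*Claim. Every negative quadrant at a point $y$ over $\Lambda_+$ contains a hook $h$ of one of two kinds:*

- (a) *$\Delta(h)$ is free and $h$ does not close;*
- (b) *$h$ closes, and $\Delta(h)$ contains exactly one marked point, which lies over $\Lambda_+$.*

Suppose neither kind exists. We may take the lower-right quadrant. Call a marked point $z$ in this quadrant *visible* if $R(y,z)$ exists and is free. Every visible point lies over $\Lambda_-$, since otherwise a slight enlargement gives a hook of kind (b).

If every $\Delta(h)$ were free, every hook would close because (a) fails. As in Lemma 2, this would give a free negative periodic lozenge, contrary to assumption. So some $\Delta(h)$ contains a marked point. By discreteness there is a visible point.

Let $z$ be visible, with $R(y,z)$ spanned by $(y;a,b)$. If $a'$ lies beyond $g_ya$, then $\Delta(y;a',b)$ contains $g_yz$. There is therefore a farthest point $a^*$, at or beyond $a$, for which $\Delta(y;a^*,b)$ is free. Since (a) fails, $(y;a^*,b)$ closes.

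Closing is open and the marked set is discrete. So maximality of $a^*$ forces a marked point $z'$ in the interior of the right side of this rectangle. The point $z'$ is visible and differs from $z$. In particular $a^*\ne a$, by (F1). Thus $z,z'$ are the lower-left and upper-right corners of a free rectangle.

Repeating the construction from $z'$ gives arbitrarily long increasing strings over $\Lambda_-$. This contradicts the failure of $(-)$ and proves the claim.

There are finitely many negative quadrants over $\Lambda_+$ up to deck transformations. Choose a hook from the claim in each, and let $\mathcal H$ consist of their translates. By (S), there is $B$ such that every negative hook over $\Lambda_+$ of size at least $B$ contains a member of $\mathcal H$.

For large coefficients, (3) shows that the stretched hooks arising in case (b) have size at least $B$. Lemma 4 applies, and gives:
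$$\text{no negative hook over }\Lambda_+\text{ of size at least }B\text{ closes in }\psi. \tag{6}$$

There is also $B'$ such that every hook with marked vertex and size at most $-B'$ spans a free rectangle. Such hooks close in $\psi$. Neither $B$ nor $B'$ depends on the coefficients. So for large coefficients, Lemma 5 shows that $\Lambda_+$ crosses no negative lozenge of $\psi$.

A negative periodic lozenge of $\psi$ would therefore be free, or crossed only by $\Lambda_-$. Lemma 2 or Lemma 3 would then give $(-)$. This proves (5).

By (5) and its mirror, the conditions $(+)$ and $(-)$ determine exactly which signs of periodic lozenges occur in $\psi$. If both failed, $\psi$ would be a suspension by (F5). But $\Lambda$ is nonempty, so (6) or its mirror would give a nonclosing hook. Hence at least one condition holds, and (F5) gives the stated classification. ∎

*Proof of Corollary 1.* Lemma 2 gives $1\Rightarrow3$. Theorem B with $\Lambda_-=\emptyset$ gives $3\Rightarrow2$. The implication $2\Rightarrow1$ is immediate. ∎

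*Proof of Corollary 2.* Induct on the number of components, the empty link being trivial. Apply Theorem B to every choice of signs. For some $N_0$, on the set where all $|n_\gamma|\ge N_0$, the type depends only on the signs and is never a suspension.

The other coefficient vectors lie in finitely many hyperplanes $n_\gamma=c$ with $|c|<N_0$. On each, apply the inductive hypothesis to $\phi_{\gamma,c}$ and $\Lambda\setminus\gamma$. Take $N$ even and larger than all the resulting constants. ∎

## 6. Proof of Theorem C

In this section $\Lambda=\gamma$ is one orbit, $T=T_\gamma$, and $n>0$.

**Lemma 7.** *Suppose no negative hook with marked vertex and size at least $B$ closes in $\psi$, and $nT\ge2B$. Then $\psi$ is positively skew if $\gamma$ crosses every negative periodic lozenge of $\phi$, and non-ℝ-covered otherwise.*

*Proof.* By (F5), $\psi$ is positively skew or non-ℝ-covered. By (M), positive hooks with marked vertex and size at most $0$ close in $\psi$. Lemma 5 with $B'=0$ shows that every negative lozenge of $\psi$ is free. Now apply Lemma 2 and (F5). ∎

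*Proof of Theorem C(2).* Let $O$ consist of the points whose orbits carry nonclosing hooks in both negative quadrants. It is invariant. It is nonempty, since it contains the orbits inside a positive lozenge.

Suppose $(x;a,b)$ does not close, and strictly lengthen both sides. No sufficiently nearby hook closes: its sides meet $F^u(a)$ and $F^s(b)$, which would then meet inside its rectangle. Thus $O$ is open, and it is dense by transitivity. The same observation gives a constant $C$ such that every orbit meeting $K$ carries, in both negative quadrants, a nonclosing hook of size at most $C$.

By (M) and (S), the first hypothesis of Lemma 7 holds with $B=C+T$. The second holds for all $n\ge3$ once $T\ge2C$. This excludes only finitely many orbits. ∎

For part (1) we need two estimates. From now on $C$ denotes constants depending only on $\phi$, whose values may increase. Periods are bounded below, so additive constants can be absorbed into $CT$.

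**Lemma 8.** *Suppose $R(x,v)$ is a rectangle with $\sigma=\sigma(x,v)\le0$. Then:*

- (a) *there are points $p,q$ on the orbits $x,v$ with $d(\phi^tp,\phi^tq)\le3\delta$ for $0\le t\le|\sigma|$;*
- (b) *$|\sigma(v,x)-\sigma|\le C$;*
- (c) *there is an interior point $z$ with $\sigma(x,z)\ge\sigma-C$ and $\sigma(z,v)\ge\sigma-C$.*

*Proof.* Choose $p$ on $x$ where the stable side has length $\delta$. The unstable side has length $\delta$ at $\phi^{|\sigma|}p$, and both sides have length at most $\delta$ in between.

Lift the rectangle to the surface formed by strong unstable segments issuing from its strong stable side at $p$. For $0\le t\le|\sigma|$, the image of this surface under $\phi^t$ lies in a local product box at $\phi^tp$. This proves (a).

The weak foliations are $C^1$ [FH, Corollary 9.4.11]. For small $\delta$, their holonomies in these boxes change lengths by a factor of at most $2$. Compare stable lengths at time $0$ and unstable lengths at time $|\sigma|$. A bounded change of length changes $s$ or $u$ by a bounded amount, which proves (b). For (c), define $z$ by bisecting the two sides at these respective times and use the same comparison. ∎

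**Lemma 9.** *Let $\phi$ be negatively skew with orientable foliations. Let $L$ be a lozenge with marked corner $y$ and an interior marked point $w$. There is $z\in L$ such that $w$ is interior to $R(y,z)$ and*
$$\sigma(y,z)\le CT,\qquad \sigma(w,z)\ge-CT.$$

*Proof.* Let $y^*$ be the opposite corner. The element $g=g_y$ fixes $y^*$ and contracts its stable leaf. So it translates the orbit $y^*$ backward by some time $T^*>0$.

A point of $L$ has coordinates $(s,u)$ measured from $y$ and $(s^*,u^*)$ measured from $y^*$, as in §2. Here $s^*$ is a strictly decreasing function of $s$.

In the strip model, the opposite corner of a lozenge depends continuously on the first corner. Compactness of $M$ therefore gives the following bounds, uniformly over all lozenges:
$$|s^*+u^*|\le C\ \text{ when }s+u=0,\qquad
C^{-1}\le s^*(t)-s^*(t+1)\le C. \tag{7}$$
Indeed, after shifting the base point along the corner orbit, we may assume $s=u=0$ in the first expression and $t=0$ in the second. Both then become continuous, deck-invariant functions of that base point, and the second is positive.

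Since $s^*(0)-s^*(jT)=jT^*$ for all $j$, (7) gives $T^*\le CT$. Next, if $s+u>0$ at a point $v\in L$, decrease $s$ until $s+u=0$ and apply (7). This gives
$$\sigma(y,v)\le C\bigl(1+\max\{0,-\sigma(y^*,v)\}\bigr)\qquad(v\in L). \tag{8}$$

We claim that
$$\sigma(y^*,w)>-(T+T^*). \tag{9}$$
This is a version of the classical Fine–Wilf periodicity argument. If (9) fails, Lemma 8(a) gives points $p,q$ on $y^*,w$ that stay $3\delta$-close for time $T+T^*$. Put $k=g^{-1}$ and $k'=g_w$. Writing $\approx$ for distance at most $3\delta$, we have
$$kk'q=k\phi^Tq\approx\phi^{T+T^*}p\approx\phi^{T+T^*}q
=k'\phi^{T^*}q\approx k'kp\approx k'kq.$$
By the choice of $\delta$, the elements $k,k'$ commute. Hence $k'$ fixes both $w$ and $gw$. It then fixes the point $F^s(w)\cap F^u(gw)$, which exists in $L$ and differs from $w$. This contradicts (F1) and proves (9).

Choose $v\in R(y^*,w)$ with $\sigma(y^*,v)=\min\{0,\sigma(y^*,w)\}$. Apply Lemma 8(c) to $R(y^*,v)$. By (9), the resulting point $z$ satisfies
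$$\sigma(y^*,z)\ge-CT,\qquad \sigma(z,w)\ge\sigma(z,v)\ge-CT.$$
The first inequality and (8) give $\sigma(y,z)\le CT$. The second gives $\sigma(w,z)\ge-CT$: this is clear if $\sigma(w,z)>0$, and otherwise follows from Lemma 8(b). Finally, $z$ is interior to $R(y^*,w)$, so $w$ is interior to $R(y,z)$. ∎

*Proof of Theorem C(1).* Suppose first that $\gamma$ is simple; this case is also [BI, Corollary 4.1]. By Lemma 2, $\psi$ has a free negative periodic lozenge and no free positive one. A positive periodic lozenge that is not free would give a decreasing string in $P$, by the mirror of Lemma 3. Each point of that string would lie in a lozenge with corner the preceding point, contradicting simplicity. So $\psi$ is negatively skew.

Now suppose $\gamma$ is not simple. There are a marked point $y$ and a deck transformation $k$ such that $ky$ lies in a lozenge with corner $y$. Since $k$ preserves leaf orientations, $k^{-1}y$ lies in the other lozenge with corner $y$. Lemma 9 therefore applies in both negative quadrants at $y$.

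Fix its constant $C$. Let $\mathcal H$ consist of all translates of the two hooks spanning the resulting rectangles $R(y,z)$. By (S), every negative hook with marked vertex and size at least
$$B=(C+1)T$$
contains a member of $\mathcal H$. By (3), each member has a stretched hook of size at least $(n-C)T$.

For $n\ge2C+2$, Lemma 4 shows that no member of $\mathcal H$ closes in $\psi$. We also have $nT\ge2B$. Lemma 7 now gives the two remaining cases, with a threshold independent of $\gamma$. ∎
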